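\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\title[From the K\"ahler cone to the balanced cone]
{An elementary proof of the injectivity of the map from the K\"ahler cone to the balanced cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu and Xiao proved that a nef and big class on a compact K\"ahler $n$-fold is determined by its $(n-1)$-th power. We give a short self-contained proof. Its only analytic ingredient is a linear elliptic equation.
\end{abstract}

\maketitle

\section{Introduction}

A Hermitian metric $\omega$ on a complex manifold of dimension $n$ is {\sl balanced} when $\omega^{n-1}$ is $d$-closed. As in \cite{FX14}, we give the same name to any $d$-closed strictly positive $(n-1,n-1)$-form.

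Let $X$ be a compact connected K\"ahler manifold of dimension $n\geq 2$. The classes of K\"ahler metrics make up the {\sl K\"ahler cone} $\mathcal K\subset H^{1,1}(X,\mathbb R)$, and those of balanced metrics make up the {\sl balanced cone} $\mathcal B\subset H^{n-1,n-1}(X,\mathbb R)$. Taking $(n-1)$-th powers sends $\mathcal K$ into $\mathcal B$, and so defines a map between the closures,
$$\overline{\mathbf b}:\overline{\mathcal K}\to\overline{\mathcal B},\qquad \alpha\mapsto\alpha^{n-1}.$$
A class is {\sl nef} if it lies in $\overline{\mathcal K}$, and {\sl big} if it contains a closed current which dominates a K\"ahler metric. The classes with both properties form a convex cone containing $\mathcal K$. This note is concerned with the following result.

\begin{theo}[{Fu--Xiao \cite[Theorem 1.2]{FX14}}]\label{main}
The map $\overline{\mathbf b}$ is injective on the cone of nef and big classes.
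\end{theo}

The original proof combines Yau's theorem \cite{Yau78}, its extension to big classes \cite{BEGZ10}, the support theorems for currents and the vanishing of certain Lelong numbers. The theorem is equivalent to the solution of Teissier's proportionality problem \cite{FX19}. For divisor classes, Boucksom, Favre and Jonsson \cite{BFJ09} had solved that problem through the differentiability of the volume, which is now known on all compact K\"ahler manifolds \cite{Tos26}.

The simplest earlier proof that we know is due to Hu and Xiao \cite{HX25}. It is an induction on the dimension of what they call a strictly Lorentzian class, by a procedure which they trace back to Fenchel (see \cite[Theorem 7.6.9]{Sch14}). It takes as input the mixed Hodge index theorem for a product of $n-2$ arbitrary K\"ahler classes \cite{Gro90,DN06}, and the Khovanskii--Teissier inequalities which follow from it.

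Our proof also trades the given classes for a K\"ahler class $\omega$, one factor at a time. We do this for a single class $\gamma_t$ which moves along the segment joining the two given classes, and we show that the polynomials
$$f_m(t)=\gamma_t^m\cdot\omega^{n-m},\qquad m=n,n-1,\dots,1,$$
are constant. Then only the quadratic forms defined by monomials in the two classes $\gamma_t$ and $\omega$ occur. One inequality for these forms starts the induction, gives the inductive step in one line, and finishes the proof. That inequality can be proved directly in half a page. As a result we quote nothing beyond the Fredholm alternative for a Laplace operator and the Gauss--Lucas theorem on the zeros of a derivative. We need no Monge--Amp\`ere equation, no general mixed Hodge index theorem and no inequality for mixed discriminants.

Two ideas are borrowed. The downward induction is that of Fenchel and of Hu and Xiao. The inequality is a known special case of the mixed Hodge index theorem, and its proof by a linear equation and real-rooted polynomials follows Xiao \cite[Section 3]{Xia18} and G\aa rding \cite{Gar59}. Our gain over \cite{HX25} is thus not a new induction, but the reduction of the whole argument to this one elementary case.

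Section 2 contains the inequality, the proof of Theorem \ref{main}, and two remarks.

\section{Injectivity}

We fix a K\"ahler metric $\omega$ on $X$. A class and its chosen representative are denoted by the same letter, and classes of bidegree $(n,n)$ are identified with their integrals. We begin with the inequality.

\begin{lemm}\label{index}
Let $\gamma$ be a nef class, let $\xi\in H^{1,1}(X,\mathbb R)$, and let $2\leq m\leq n$. Then
\begin{equation}\label{ineq}
(\xi\cdot\gamma^{m-1}\cdot\omega^{n-m})^2\geq
(\gamma^m\cdot\omega^{n-m})\,(\xi^2\cdot\gamma^{m-2}\cdot\omega^{n-m}).
\end{equation}
For $\gamma=\omega$, equality holds only if $\xi$ is a multiple of $\omega$.
\end{lemm}

\begin{proof}
By continuity we may take $\gamma$ to be a K\"ahler metric. Adding a multiple of $\gamma$ to $\xi$ does not change the difference of the two sides of (\ref{ineq}). So we may assume that the left side is zero, and we must show that $\xi^2\cdot\gamma^{m-2}\cdot\omega^{n-m}\leq0$.

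The form $\Omega=\gamma^{m-1}\wedge\omega^{n-m}$ is closed and strictly positive. Hence the operator $u\mapsto i\partial\bar\partial u\wedge\Omega/\omega^n$ is elliptic and, by Stokes' theorem, self-adjoint with kernel the constants. Its range therefore consists of the functions with integral zero. Since $\int_X\xi\wedge\Omega=0$, we can choose the smooth representative $\xi$ so that
\begin{equation}\label{prim}
\xi\wedge\gamma^{m-1}\wedge\omega^{n-m}=0
\end{equation}
at every point.

Fix a point of $X$, and view $\xi$, $\gamma$, $\omega$ as Hermitian matrices with $\omega$ the identity. We claim that the monic real polynomial
$$p(z)=\frac{(\xi+z\gamma)^m\wedge\omega^{n-m}}{\gamma^m\wedge\omega^{n-m}}$$
has only real zeros. Let $\operatorname{Im}z>0$, and put
$$q(s)=\frac{(\xi+z\gamma+s\omega)^n}{\omega^n}=\det(\xi+z\gamma+s\omega).$$
If $\operatorname{Im}s\geq0$, then $\operatorname{Im}v^*(\xi+z\gamma+s\omega)v>0$ for every vector $v\neq0$, so $q(s)\neq0$. Thus the zeros of $q$ lie in the half-plane $\operatorname{Im}s<0$. By the Gauss--Lucas theorem, the zeros of the derivative of a nonconstant polynomial lie in the convex hull of its own zeros. Hence the zeros of $q^{(n-m)}$ lie in the same half-plane. But $q^{(n-m)}(0)$ is a positive multiple of $p(z)$, so $p(z)\neq 0$. This proves the claim.

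Write $p(z)=\prod_{j=1}^m(z+\lambda_j)$ with $\lambda_j\in\mathbb R$. By (\ref{prim}) we have $\sum\lambda_j=0$. The coefficient of $z^{m-2}$ is then
\begin{equation}\label{squares}
\binom m2\frac{\xi^2\wedge\gamma^{m-2}\wedge\omega^{n-m}}{\gamma^m\wedge\omega^{n-m}}
=\sum_{j<k}\lambda_j\lambda_k=-\frac12\sum_j\lambda_j^2\leq0.
\end{equation}
Integrating over $X$ against $\gamma^m\wedge\omega^{n-m}$ gives (\ref{ineq}).

If $\gamma=\omega$, then (\ref{ineq}) does not depend on $m$, and we take $m=n$. The $\lambda_j$ are now the eigenvalues of $\xi$. By (\ref{squares}), equality forces the normalized form $\xi$ to vanish everywhere.
\end{proof}

We can now prove Theorem \ref{main}, in the following form.

\begin{theo}\label{restated}
Let $\alpha$ and $\beta$ be nef and big classes on $X$ such that $\alpha^{n-1}=\beta^{n-1}$. Then $\alpha=\beta$.
\end{theo}

\begin{proof}
Put $\delta=\alpha-\beta$. For $0\leq t\leq1$ and $0\leq m\leq n$, put
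$$\gamma_t=\beta+t\delta,\qquad f_m(t)=\gamma_t^m\cdot\omega^{n-m}.$$
Each $\gamma_t$ is nef and big. For some $\varepsilon>0$ the class $\gamma_t-\varepsilon\omega$ contains a positive current, so its product with $n-1$ K\"ahler classes, and hence with $n-1$ nef classes, is nonnegative. This gives $f_m(t)\geq\varepsilon f_{m-1}(t)$. As $f_0>0$, all the $f_m$ are positive on $[0,1]$. For $m\geq 2$ we also have
$$f_m'=m\,\delta\cdot\gamma_t^{m-1}\cdot\omega^{n-m},\qquad
f_m''=m(m-1)\,\delta^2\cdot\gamma_t^{m-2}\cdot\omega^{n-m},$$
and the first formula holds for $m=1$ as well.

First we show that $f_n$ is constant. With $\gamma=\gamma_t$, $\xi=\delta$ and $m=n$, inequality (\ref{ineq}) reads $(n-1)(f_n')^2\geq nf_nf_n''$. This says that $g=f_n^{1/n}$ is concave. The hypothesis gives $\alpha\cdot\beta^{n-1}=\alpha^n$, and so
$$g'(0)=\frac{\delta\cdot\beta^{n-1}}{g(0)^{n-1}}=\frac{g(1)^n-g(0)^n}{g(0)^{n-1}}.$$
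By concavity, $g(1)\leq g(0)+g'(0)=g(1)^n/g(0)^{n-1}$, that is, $g(0)\leq g(1)$. Exchanging $\alpha$ and $\beta$ gives the opposite inequality. Hence $g(0)=g(1)$ and $g'(0)=0$, and the concave function $g$ is constant.

Next, suppose that $f_m$ is constant for some $m\geq2$. Apply (\ref{ineq}) with $\gamma=\gamma_t$ and $\xi=\omega+s\delta$. Since $f_m'=f_m''=0$, we get
$$f_{m-1}^2\geq f_m\Bigl(f_{m-2}+\frac{2s}{m-1}\,f_{m-1}'\Bigr)\qquad\text{for all }s\in\mathbb R.$$
As $f_m>0$, this forces $f_{m-1}'=0$. So $f_{m-1}$ is constant too.

By downward induction, $f_2$ and $f_1$ are constant. Therefore
$$\delta^2\cdot\omega^{n-2}=\tfrac12f_2''=0,\qquad \delta\cdot\omega^{n-1}=f_1'=0.$$
Thus equality holds in (\ref{ineq}) for $\gamma=\omega$ and $\xi=\delta$, and $\delta$ is a multiple of $\omega$. Since $\delta\cdot\omega^{n-1}=0$, we conclude that $\delta=0$.
\end{proof}

\begin{rema}
The hypothesis $\alpha^{n-1}=\beta^{n-1}$ served only to show that $g(0)=g(1)$ and $g'(0)=0$. If instead $(\alpha\cdot\beta^{n-1})^n=(\alpha^n)(\beta^n)^{n-1}$, the same two equalities hold once $\alpha$ is rescaled so that $\alpha^n=\beta^n$. Hence $\alpha$ and $\beta$ are proportional. This recovers the solution of Teissier's problem in \cite{BFJ09,FX19} for compact K\"ahler manifolds.
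\end{rema}

\begin{rema}
Fu and Xiao \cite{FX14} observed that tori rule out dropping the condition ``big'', and they raised the same question for ``nef''. That condition cannot be dropped either. Let $n\geq3$ be odd, and let $X$ be the blow-up of $\mathbb P^n$ at a point, with hyperplane class $H$ and exceptional class $E$. The class $H-\frac12E$ is K\"ahler, so $H+\frac12E$ is big. Since $H\cdot E=0$, both have $(n-1)$-th power $H^{n-1}+2^{1-n}E^{n-1}$.
\end{rema}

\end{document}
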